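\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\GG}{\mathcal{G}}
\def\LL{,\ldots,}

\title{Subdivisions and doubly logarithmic chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour showed that a graph $G$ with no induced subdivision of $K_t$ has a stable set with $|G|/\operatorname{polylog}|G|$ vertices. We replace $\log|G|$ by $\log\log|G|$, and in fact prove that $\chi(G)\le(\log\log|G|)^c$, where $c$ depends only on $t$. Apart from the value of $c$, this is optimal for large $t$, both for the chromatic number and for stable sets.
\end{abstract}

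\section{Introduction}

All graphs are finite and simple, and logarithms are binary. We write $|G|$, $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the order, chromatic number, clique number and stability number of $G$. A graph is {\em $H$-subdivision-free} if none of its induced subgraphs is a subdivision of $H$. A subdivision is {\em proper} if every edge is subdivided at least once. Let $\GG(k,t)$ be the class of graphs with clique number at most $k$ in which no induced subgraph is a proper subdivision of $K_t$.

Our result is:

\begin{thm}\label{intro}
For every integer $t\ge3$ there exists $c$ such that, if $G$ is $K_t$-subdivision-free and $|G|\ge16$, then
$$\chi(G)\le(\log\log|G|)^c,\qquad\text{and hence}\qquad\alpha(G)\ge\frac{|G|}{(\log\log|G|)^c}.$$
\end{thm}

Here is the background. The closest earlier result is due to Nguyen, Scott and Seymour~\cite{nss}, who proved that such graphs satisfy $\alpha(G)=\Omega(|G|/(\log|G|)^{3t-5})$. More generally, they showed:

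\begin{thm}\label{nss}
If $k\ge1$, $t\ge3$, $G\in\GG(k,t)$ and $|G|\ge2$, then
$$\alpha(G)\ge\frac{|G|}{(2t)^{4(k-1)}(\log|G|)^{3k-2}}.$$
Consequently $\chi(G)=O((\log|G|)^{3k-1})$ for fixed $k,t$.
\end{thm}

This extended a polylogarithmic bound of Fox and Pach~\cite{foxpach} for {\em string graphs}, the intersection graphs of plane curves. Those with clique number at most $k$ belong to $\GG(k,5)$.

In the other direction, Scott~\cite{scott} conjectured that the chromatic number is bounded in these classes. Pawlik et al.~\cite{pawlik} refuted this, and their construction was developed by Walczak~\cite{walczak1} and by Krawczyk and Walczak~\cite{kw}, giving the two parts of the following.

\begin{thm}\label{lower}
There are arbitrarily large triangle-free string graphs $G$ with $\alpha(G)=O(|G|/\log\log|G|)$. For each fixed $k\ge2$, there are arbitrarily large string graphs $G$ with $\omega(G)\le k$ and $\chi(G)=\Omega((\log\log|G|)^{k-1})$.
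\end{thm}

By Ramsey's theorem these graphs are $K_t$-subdivision-free once $t$ is large in terms of $k$. So a power of $\log\log|G|$ is needed in both halves of \ref{intro}, and the exponent for $\chi$ must grow with $t$. Rok and Walczak~\cite{rok} suggested that an upper bound of this shape might hold for string graphs. We show that no geometry is needed:

\begin{thm}\label{main}
For all integers $k\ge1$ and $t\ge3$ there exists $c$ such that $\chi(G)\le(\log\log|G|)^c$ for every $G\in\GG(k,t)$ with $|G|\ge16$.
\end{thm}

Every $K_t$-subdivision-free graph lies in $\GG(t-1,t)$, so \ref{intro} follows. The proof of \ref{main} uses \ref{nss}, and also the following case of a recent theorem in Walczak~\cite[Theorem 2]{walczak2}.

\begin{thm}\label{control}
For all $k,t$ there are positive integers $\rho,f$ with the following property. Every $G\in\GG(k,t)$ has a vertex-colouring with $f$ colours (not necessarily proper) in which each monochromatic component lies in a ball of $G$ of radius $\rho$.
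\end{thm}

With \ref{control}, we can replace the number of vertices by the maximum degree:

\begin{thm}\label{degree}
For every graph $H$ and integer $k\ge1$ there exists $c$ such that, for all $\Delta\ge16$, every $H$-subdivision-free graph $G$ with $\omega(G)\le k$ and maximum degree at most $\Delta$ satisfies $\chi(G)\le(\log\log\Delta)^c$.
\end{thm}

Indeed, a proper subdivision of $K_t$ contains an induced subdivision of every graph with at most $t$ vertices, so $G\in\GG(k,\max(3,|H|))$. Each monochromatic component given by \ref{control} has at most $\Delta^{\rho+1}$ vertices, and we apply \ref{main} to these components.

\section{An outline of the proof}

Let $n=|G|$. For now, call a set of vertices small if its chromatic number is at most a power of $\log\log n$, and large otherwise. By induction on $k$, the neighbourhood of each vertex is small. Assuming that $V(G)$ is large, we will find a large set $C$ and a chain
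$$C=X_0\supseteq X_1\supseteq\cdots\supseteq X_J=\emptyset,\qquad J\le\log n+1,$$
such that for each $j$, the vertices of $C\setminus X_{j+1}$ that lie in $X_j$ or have a neighbour there form a small set. Deleting the middle one of these sets cuts the chain into two halves that can share colours. Thus $C$ is a union of about $\log J$ small sets, a contradiction. This is where the second logarithm comes from; a similar halving underlies the colouring of rectangle overlap graphs in~\cite{kpw}.

To keep the chain short, we need a notion of size that halves at each step. We will find $C$ together with stable sets $P_1\LL P_r$ outside it, each dominating $C$. The size $\sigma(X)$ of $X\subseteq C$ is the least $m$ such that, for each $i$, at most $m$ vertices of $P_i$ suffice to dominate $X$. The main claim is that, after a small set is deleted, $X$ and its neighbours in $C$ have size at most $\sigma(X)/2$.

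There are three steps. First, nearly all the neighbours of $X$ can be dominated by not many more than $\sigma(X)$ vertices, since otherwise we could join up a dense graph on vertices of some $P_i$ and obtain a subdivision. Second, these dominating vertices can be traded for vertices of any chosen $P_i$. Third, we recover the factors lost so far. The vertices with not many neighbours in the new dominating set form a small set, and the others are dominated by a much smaller subset of it.

Each step needs $C$ and the $P_i$ to be well chosen, and this is arranged in Section 4. The method is to show that an unwanted configuration cannot occur in every large set, because many copies of it, each inside the previous one, would give a big clique or a subdivision. This develops the multicover arguments of Chudnovsky, Scott and Seymour~\cite{css}.

Finally, the first two steps need the fractional chromatic number of $X$ to be small. We can get around this when bounding the fractional chromatic number itself. So the argument is in effect run twice, first for the fractional chromatic number and then for $\chi$; we treat both runs together.

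\section{Some lemmas}

Throughout, $G\in\GG(k,t)$, $n=|G|\ge16$ and $L=\log n$. Let $N(X)$ be the set of vertices with a neighbour in $X$ (it may meet $X$), and let $N[X]=X\cup N(X)$. A set $U$ {\em dominates} $X$ if $X\subseteq N(U)$. Two vertices {\em touch} if they are equal or adjacent. Two sets are {\em anticomplete} if no vertex of one touches a vertex of the other, and {\em complete} if every vertex of one is adjacent to every vertex of the other. The {\em trace} of $v$ on $S$ is $N(v)\cap S$.

We write $\chi(X)$ and $\chi_f(X)$ for the chromatic and fractional chromatic numbers of $G[X]$. Thus $\chi_f(X)\le K$ when some random stable set contains each vertex of $X$ with probability at least $1/K$.

Let $B$ be a stable set. A set $Q\subseteq V(G)\setminus B$ {\em links} distinct $a,b\in B$ if $G[Q]$ is connected and $N(Q)\cap B=\{a,b\}$. A graph with vertex set $B$ is {\em realized} if its edges can be linked by pairwise anticomplete sets.

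\begin{thm}\label{mader}
No realized graph $F$ has a subgraph that is a subdivision of $K_t$. Consequently $F$ has at most $d|F|$ edges, where $d$ depends only on $t$.
\end{thm}
\Proof Replace each edge of such a subgraph by a shortest path between its ends through its linking set. The result is an induced proper subdivision of $K_t$ in $G$, a contradiction. The second statement follows from the first by Mader's theorem~\cite{mader}.\bbox

\begin{thm}\label{grid}
There exists $m_0=m_0(k,t)$ such that there are no anticomplete sets $A,B$ of cardinality $m_0$ with the following property: for all $a\in A$ and $b\in B$, some vertex $v_{ab}\notin A\cup B$ has trace $\{a,b\}$ on $A\cup B$.
\end{thm}
\Proof Order $A$ and $B$. If $m_0$ is large enough, then by Ramsey's theorem and its product version we may shrink $A,B$ to stable sets of cardinality $t^2+k$, such that the adjacency of $v_{ab}$ and $v_{a'b'}$ depends only on how $a$ compares with $a'$ and $b$ with $b'$. If two of the vertices $v_{ab}$ are adjacent, then a row, a column or one of the two diagonals of the array $(v_{ab})$ is a clique with more than $k$ vertices. Otherwise the complete bipartite graph on $A,B$ is realized, contrary to \ref{mader}.\bbox

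\begin{thm}\label{traces}
There is an integer $D=D(k,t)$ such that for each $S\subseteq V(G)$, there are at most $(|S|+1)^D$ distinct sets $N(v)\cap S$, and at most that many distinct sets $N[v]\cap S$.
\end{thm}
\Proof By \ref{grid}, the neighbourhoods shatter no stable set of cardinality $2m_0$. By Ramsey's theorem they have bounded VC-dimension, and the claim follows from the Sauer--Shelah lemma~\cite{sauer,shelah}. (Closed neighbourhoods give at most $|S|$ further sets.)\bbox

Next we need two applications of Chernoff's inequality.

\begin{thm}\label{multi}
Let $\chi_f(X)\le K$, where $K\ge1$ is an integer, and let $b=\lceil8L\rceil$. Then there is a list of $2Kb$ stable subsets of $X$ such that each vertex of $X$ is in at least $b$ of them.
\end{thm}
\Proof Take $2Kb$ independent copies of the random stable set. A given vertex is in fewer than $b$ of them with probability at most $e^{-b/4}<1/n$.\bbox

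\begin{thm}\label{thin}
Let $c\ge1$, and let $A$ dominate $X$. Then $X$ can be partitioned into $O(c\log L)$ sets $X'$ with the following property. For each $X'$ there exist $A'\subseteq A$ and $R\ge2$ such that every vertex of $X'$ has between $1$ and $R$ neighbours in $A'$, and $|A'|R^c\le(20L)^{c+1}|A|$.
\end{thm}
\Proof The integers $1\LL n$ lie in $O(c\log L)$ intervals of the form $[x,x^{1+1/c}]$ with $x\ge1$. Partition $X$ according to the interval containing the number of neighbours in $A$. For the part $X'$ belonging to $[x,x^{1+1/c}]$, let $R=20Lx^{1/c}$, and put each vertex of $A$ in $A'$ independently with probability $\min(1,10L/x)$. Then $|A'|\le20L|A|/x$ with probability at least $1/2$. A given vertex of $X'$ has no neighbour or more than $R$ neighbours in $A'$ with probability at most $e^{-10L}+e^{-10L/3}<1/(2n)$. So some choice of $A'$ works.\bbox

We also use {\em greedy domination}: if every nonempty $Y'\subseteq Y$ contains at least $|Y'|/x$ neighbours of some vertex of $X$, then at most $x(1+\ln n)\le xL$ vertices of $X$ suffice to dominate $Y$.

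An {\em $s$-spider} consists of distinct vertices $y$ (its {\em head}), $x_1\LL x_s$ (its {\em knees}) and $u_1\LL u_s$ (its {\em feet}), such that $y$ is adjacent to every knee and to no foot, and $x_i$ is adjacent to $u_j$ exactly when $i=j$. Its {\em body} is $\{y,x_1\LL x_s\}$. Thus $\{x_i,y,x_j\}$ induces a connected graph, and $u_i,u_j$ are the only feet with neighbours in it.

\begin{thm}\label{getspider}
Let $U$ dominate $X\subseteq N(y)$, where $U\cap N[y]=\emptyset$. Then either fewer than $s$ vertices of $U$ suffice to dominate $X$, or there is an $s$-spider with head $y$, knees in $X$ and feet in $U$.
\end{thm}
\Proof Each vertex of a minimal subset of $U$ dominating $X$ has a private neighbour in $X$.\bbox

\section{Covers}

For this section and the next, suppose that \ref{main} is false for some $t$, with $k$ minimum; so $k\ge2$. There are graphs $G_1,G_2,\ldots\in\GG(k,t)$ with $|G_j|\ge16$ and $\chi(G_j)>(\log\log|G_j|)^j$. In particular $|G_j|\to\infty$.

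To avoid a long hierarchy of exponents, fix a nonprincipal ultrafilter on the indices $j$. From now on $G$ stands for the whole sequence. A vertex, set, family or number means a sequence of such objects, one for each $G_j$. An ordinary statement about them is true if the set of $j$ for which it holds is in the ultrafilter. A {\em constant} is a number that does not depend on $j$.

A nonnegative number is {\em small} if it is at most $(\log L)^c$ for some constant $c$, and {\em moderate} if it is at most $2^x$ for some small $x$. Both kinds are closed under sums and products. Every small number is less than $L$. Both $L$ and $\chi(G)$ are moderate, the latter by \ref{nss}. ``Few'' means ``a small number of'', and $x\lesssim y$ means that $x\le My$ for some moderate $M$.

If $\chi_f(G)$ is not small, let $h=\chi_f$; otherwise let $h=\chi$. In both cases $h$ is monotone and subadditive, and $h(X\cup Y)=\max(h(X),h(Y))$ when $X,Y$ are anticomplete. A set $X\subseteq V(G)$ is {\em small} if $h(X)$ is small, and {\em large} otherwise. Thus $V(G)$ is large. From the minimality of $k$, the number $\chi(N[v])$ is small for every vertex $v$.

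Sets and families will always be defined separately in each $G_j$, so their definitions may mention a particular small number but not smallness itself. Bounds are then automatically uniform over a family. For instance, if all its members are small, then one small number bounds $h$ on all of them, as we see by considering a member with $h$ maximum. In particular, a union of few small sets is small. In the same way, if for each member of a family there is an object satisfying some small or moderate bounds, then we can use the same bounds for all members, by considering the worst member.

\begin{thm}\label{generic}
Let $C$ be large, let $m,s\ge1$ be constant integers, and let $f_i,g_i:C\to V(G)$ for $1\le i\le m$. Suppose that for all $i$ and all $u\in C$, the set $F(i,u)=\{v\in C:f_i(v)\text{ touches }g_i(u)\}$ is small. Then there exist $v_1\LL v_s\in C$ such that $f_i(v_\lambda)$ does not touch $g_i(v_\mu)$, for all $i$ and all $\lambda\ne\mu$.
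\end{thm}
\Proof Let $\varepsilon=1/(2ms^2)$. If some probability measure on $C$ gives every $F(i,u)$ measure at most $\varepsilon$, then $s$ independent samples from it work with positive probability.

Otherwise, by the minimax theorem, there is a probability measure on the pairs $(i,u)$ under which $R_v=\{(i,u):v\in F(i,u)\}$ has measure at least $\varepsilon$ for each $v\in C$. By \ref{traces}, the sets $R_v$ have at most $(x+1)^{Dm}$ intersections with any set of $x$ pairs, and so have bounded VC-dimension. The $\varepsilon$-net theorem~\cite{hw} gives a set of pairs meeting every $R_v$, with cardinality bounded in terms of $\varepsilon$ and this dimension. Then $C$ is a union of few small sets, a contradiction.\bbox

The next statement is a version of the multicover theorem of~\cite{css}.

\begin{thm}\label{multicover}
There do not exist a large set $C$, sets $U_1\LL U_{m_0}$ each dominating $C$, and vertices $x_1\LL x_{m_0}$, such that each $x_i$ is complete to $U_i$ and anticomplete to $C$ and to every $U_j$ with $j\ne i$.
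\end{thm}
\Proof For $v\in C$ choose a neighbour $p_i(v)\in U_i$. Since closed neighbourhoods are small, \ref{generic} gives $v_1\LL v_{m_0}\in C$ such that for $\lambda\ne\mu$, the vertex $v_\lambda$ touches neither $v_\mu$ nor any $p_i(v_\mu)$. The sets $\{x_1\LL x_{m_0}\}$ and $\{v_1\LL v_{m_0}\}$, with the vertices $p_i(v_\lambda)$, contradict \ref{grid}.\bbox

Let $\rho$ be as in \ref{control}, and let $U,C\subseteq Z\subseteq V(G)$. We say that $U$ {\em covers $C$ in $Z$} if $U$ dominates $C$, and there is a set $W\subseteq Z$ (a {\em root}) such that
\begin{itemize}
\item $G[W]$ is connected and has radius at most $\rho$; and
\item $W$ dominates $U$ and is anticomplete to $C$.
\end{itemize}
It follows that $U\cap C=\emptyset$. If in addition $C$ is large, we call $(U,C)$ a {\em cover in $Z$}.

Every large set $Z$ contains a cover. Indeed, by \ref{control} some ball of $G[Z]$ of radius $\rho$ is large, and so for some $j$ with $2\le j\le\rho$, the vertices at distance exactly $j$ from its centre form a large set. They are covered by the vertices at distance $j-1$, with the ball of radius $j-2$ as a root.

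A {\em refinement} of a cover $(U,C)$ is a cover $(U',C')$ with $U'\subseteq U$ and $C'\subseteq C$; it may use the same root. If $U$ is a union of few sets, then one of them is the first term of a refinement. An {\em apex} of $(U,C)$ is a vertex complete to $U$ and anticomplete to $C$. For a vertex $y$,
\begin{itemize}
\item the {\em shadow} of $y$ is the set of $v\in C$ such that some neighbour of $v$ in $U$ is adjacent to $y$;
\item the {\em umbra} of $y$ is the set of $v\in C$ such that every neighbour of $v$ in $U$ is adjacent to $y$.
\end{itemize}
The cover is {\em nested} if every large $Q\subseteq C$ contains a vertex whose umbra has large intersection with $Q$. Refinements of nested covers are nested.

We will find a large set $Z$ with the following three properties, each of which passes to subsets.
\begin{itemize}
\item[(Z1)] For every cover $(U,C)$ in $Z$, some vertex of $C$ has a large shadow.
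\item[(Z2)] Every cover in $Z$ has a nested refinement.
\item[(Z3)] For every cover $(U,C)$ in $Z$, there is a $t$-spider with body in $C$ whose feet form a stable subset of $U$.
\end{itemize}
If $y\in C$ has a large shadow $S$, then $(U\cap N(y),S\setminus N[y])$ is a refinement with apex $y$. So (Z1) lets us give any cover an apex.

\begin{thm}\label{Z1}
Some large set satisfies {\rm(Z1)}.
\end{thm}
\Proof Suppose not, let $C_0=V(G)$, and let $s$ be a sufficiently large constant. For $i=1\LL s$ choose a cover $(U_i,C_i)$ in $C_{i-1}$ in which every vertex of $C_i$ has a small shadow. Let $W_i\subseteq C_{i-1}$ be a root, and let $w_i$ be a central vertex of $G[W_i]$. For $v\in C_s$, choose a neighbour $p_i(v)\in U_i$. Let $T_i(v)$ be the vertex set of a path of $G[W_i]$, of length at most $\rho$, from $w_i$ to a neighbour of $p_i(v)$.

If $i<j$, then $T_j(v)\cup\{p_j(v)\}\subseteq C_i$, while $p_i(v)\notin C_i$. Since closed neighbourhoods and the relevant shadows are small, \ref{generic} gives $v_1\LL v_t\in C_s$ such that for all $\lambda\ne\mu$:
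\begin{itemize}
\item $v_\lambda$ touches none of $v_\mu,p_1(v_\mu)\LL p_s(v_\mu)$; and
\item for $i<j$, $p_i(v_\lambda)$ touches no vertex of $T_j(v_\mu)\cup\{p_j(v_\mu)\}$.
\end{itemize}
By Ramsey's theorem we may keep just $t^2+k$ of the covers, and renumber them, so that for each $\lambda$ neither of the following depends on the pair $i<j$: whether $p_i(v_\lambda)$ is adjacent to $p_j(v_\lambda)$, and whether $p_i(v_\lambda)$ has a neighbour in $T_j(v_\lambda)$. The first never happens, since $\omega(G)\le k$. Call $\lambda$ {\em exposed} if the second happens.

Let $b_\lambda=p_\lambda(v_\lambda)$ if $\lambda$ is exposed, and $b_\lambda=v_\lambda$ otherwise. Then $b_1\LL b_t$ are distinct and pairwise nonadjacent. Assign to each pair $\{\lambda,\mu\}$ its own index $j>t$, and put
$$Q_j=T_j(v_\lambda)\cup T_j(v_\mu)\cup\{p_j(v_\nu):\nu\in\{\lambda,\mu\}\text{ and $\nu$ is not exposed}\}.$$
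This set links $b_\lambda,b_\mu$, by the two bullets and because $W_j$ is anticomplete to $C_s$. If $j<j'$, then $Q_{j'}\subseteq C_j$, so $Q_{j'}$ is anticomplete to $W_j$. It is also anticomplete to $p_j(v_\nu)$ whenever $\nu$ is not exposed. Thus the sets $Q_j$ are pairwise anticomplete, and $K_t$ is realized, contrary to \ref{mader}. This proves \ref{Z1}.\bbox

\begin{thm}\label{Z2}
Some large set satisfies {\rm(Z1)} and {\rm(Z2)}.
\end{thm}
\Proof Call a cover {\em loose} if it has no nested refinement; then its refinements are also loose. Let $Z$ be as in \ref{Z1}, and suppose that every large subset of $Z$ contains a loose cover. For $s=0\LL m_0$ we construct a large set $C\subseteq Z$ and $U_1\LL U_s,x_1\LL x_s$, with the adjacencies of \ref{multicover}, such that each $(U_i,C)$ is a loose cover. For $s=0$ take $C=Z$.

Suppose that we have these for some $s$. No refinement of $(U_i,C)$ is nested. So by shrinking $C$ once for each $i$, we may assume that every vertex of $C$ has a small umbra in each $(U_i,C)$. Choose a loose cover $(U_{s+1},C')$ in $C$; by (Z1) we may assume it has an apex $x_{s+1}\in C$. Delete from $C'$ the $s$ umbras of $x_{s+1}$, and delete from $U_1\LL U_s$ the neighbours of $x_{s+1}$. What remains of $C'$ is large, and is dominated by what remains of each $U_i$. This completes the construction, and the case $s=m_0$ contradicts \ref{multicover}.\bbox

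A {\em tower in $Z$} of (constant) {\em height} $r\ge0$ consists of large sets $C_0\supseteq\cdots\supseteq C_r$ contained in $Z$, sets $U_i^i\supseteq U_i^{i+1}\supseteq\cdots\supseteq U_i^r$ for $1\le i\le r$, and vertices $a_{il}\in U_i^{l-1}$ for $1\le i<l\le r$, such that:
\begin{itemize}
\item $(U_i^l,C_l)$ is a cover in $C_{i-1}$, for $i\le l$;
\item $a_{il}$ is an apex of $(U_l^l,C_l)$, for $i<l$; and
\item $a_{il}$ is complete or anticomplete to $U_j^l$, for $i<j<l$.
\end{itemize}
Its {\em top} is $(U_1^r\LL U_r^r;C_r)$. If we shrink the sets of the top, keeping each $(U_i^r,C_r)$ a cover, we still have a tower.

\begin{thm}\label{height}
The heights of towers are bounded by a constant.
\end{thm}
\Proof Colour each triple $i<j<l$ according to whether $a_{il}$ is complete or anticomplete to $U_j^l$. If $r$ is large enough, there is a set $I$ of $2k+2+m_0$ indices whose triples all have the same colour.

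Suppose the colour is ``complete'', and choose $i_1<\cdots<i_{k+1}<l_1<\cdots<l_{k+1}$ in $I$. For $\lambda<\mu$, the vertex $a_{i_\lambda l_\lambda}$ is complete to $U_{i_\mu}^{l_\lambda}$, which contains $a_{i_\mu l_\mu}$. So we have a clique with $k+1$ vertices, a contradiction.

Otherwise let $i=\min I$. For distinct $j,l\in I\setminus\{i\}$, the vertex $a_{il}$ is anticomplete to $U_j^r$: by the colouring if $j<l$, and because $U_j^r\subseteq C_l$ if $j>l$. It is also complete to $U_l^r$ and anticomplete to $C_r$. This contradicts \ref{multicover}.\bbox

\begin{thm}\label{extend}
Let $(U_1\LL U_r;C)$ be the top of a tower, and let $(U,Q)$ be a cover in $C$. Suppose that for each $i$, few vertices of $U_i$ suffice to dominate $U$. Then the tower extends to height $r+1$, with top covers that refine $(U_1,C)\LL(U_r,C)$ and $(U,Q)$.
\end{thm}
\Proof The set $U$ is a union of few sets, each complete to $\{a_1\LL a_r\}$ for some choice of $a_i\in U_i$. By refining $(U,Q)$, we may assume that there is just one such set. Delete $N[a_1]\LL N[a_r]$ from $Q$. Then for each pair $i<j\le r$ in turn, refine $(U_j,Q)$ so that $a_i$ is complete or anticomplete to $U_j$; this is possible since $a_i\notin U_j$. Now take $a_{i,r+1}=a_i$ and $C_{r+1}=Q$.\bbox

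\begin{thm}\label{Z3}
Some large set satisfies {\rm(Z1)}, {\rm(Z2)} and {\rm(Z3)}.
\end{thm}
\Proof Call a cover $(U,C)$ {\em flat} if it has no spider as in (Z3); then its refinements are flat. By Ramsey's theorem there is a constant $s$ such that no flat cover $(U,C)$ has an $s$-spider with body in $C$ and feet in $U$.

Let $Z_0$ be as in \ref{Z2}, and suppose that every large $Z\subseteq Z_0$ contains a flat cover. Let $\xi(Z)$ be the maximum cardinality of a clique in $Z$ that is complete to $U$ for some flat cover $(U,C)$ in $Z$. Then $1\le\xi(Z)\le k$, by (Z1). Choose $Z$ with $\xi=\xi(Z)$ minimum, so that every large subset of $Z$ gives the same value. By \ref{height}, among the towers in $Z$ whose top covers are all flat there is one of maximum height. Let its top be $(U_1\LL U_r;C)$.

For each $i$ and each clique $Y\subseteq C$ with $\xi+1$ vertices, the vertices of $U_i$ that are complete to $Y$ dominate only a small subset of $C$, by the definition of $\xi$. Let $\kappa$ be a small number bounding $h$ on all these subsets. Let $C'$ be the set of $x\in C$ whose shadow $S$ in $(U_i,C)$ satisfies $h(S)>\kappa$ for every $i$. For each $i$, the vertices that fail this condition form a small set, by (Z1). So $C'$ is large, and hence contains a flat cover $(U,Q)$ and a clique $Y$ with $\xi$ vertices that is complete to $U$.

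Fix $i$. For each $x\in U$, the set $Y\cup\{x\}$ is a clique with $\xi+1$ vertices. Since $x\in C'$, it follows that some neighbour of $x$ in $U_i$ is not complete to $Y$. Thus $U$ is the union, over $y\in Y$, of the sets $U\cap N(U_i\setminus N(y))$. By \ref{getspider} and the flatness of $(U_i,C)$, each of these sets is dominated by fewer than $s$ vertices of $U_i$. So fewer than $ks$ vertices of $U_i$ dominate $U$. Now \ref{extend} gives a higher tower with flat top covers, a contradiction. This proves \ref{Z3}.\bbox

\section{The main proof}

Fix $Z$ as in \ref{Z3}; from now on, ``covers'' means ``covers in $Z$''. Take a tower in $Z$ of maximum height $r$, with top $(P_1\LL P_r;C)$. Since $Z$ contains a cover, $r\ge1$. By refining the top covers one at a time, we may assume that each $(P_i,C)$ is nested and has an apex $z_i\in Z$. Since $\chi(N(z_i))$ is small, we may also assume that each $P_i$ is stable.

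For $X\subseteq C$, let $\sigma(X)$ be the least $m$ such that for each $i$, some set of at most $m$ vertices of $P_i$ dominates $X$. From \ref{extend} and the maximality of $r$ we have:

\begin{thm}\label{maximal}
If $(U,Q)$ is a cover in $C$, then $\sigma(U)$ is not small.
\end{thm}

We begin with a pigeonhole principle for moderately many classes.

\begin{thm}\label{isolate}
Let $U$ cover $Q$, and let $U$ be partitioned into $q$ classes, where $q$ is moderate and each class dominates only a small subset of $Q$. If $h=\chi_f$, or if the classes are single vertices, then $Q$ is small.
\end{thm}
\Proof For a set $J$ of classes, let $Q_J$ be the set of vertices in $Q$ with neighbours in exactly one member of $J$. The union of $J$ covers $Q_J$, and the shadow of each vertex of $Q_J$ is dominated by one class. So $Q_J$ is small, by (Z1).

Choose $s\in\{1\LL\lceil\log q\rceil+1\}$ uniformly, and then put each class in $J$ independently with probability $2^{-s}$. If $v\in Q$ has neighbours in $x$ classes, then one value of $s$ satisfies $1/4<x2^{-s}\le1/2$. Consequently $v\in Q_J$ with probability at least $1/K$, where $K=8(\log q+2)$ is small. Thus $\chi_f(Q)\le K\max_J\chi_f(Q_J)$, which settles the case $h=\chi_f$.

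If the classes are single vertices, then whether $v\in Q_J$ depends only on the trace of $v$ on $U$. There are at most $(q+1)^D$ traces, so $O(K\log(q+1))$ of the sets $Q_J$ have union $Q$.\bbox

Now we come to the first of the three steps described in Section 2.

\begin{thm}\label{first}
Let $X\subseteq C$ with $\chi_f(X)$ small. For each $i$, let $A_i\subseteq P_i$ dominate $X$, with $|A_i|\le m$. Let $Q\subseteq C\cap N(X)$ be anticomplete to $A_1\cup\cdots\cup A_r$. Then $X$ covers $Q$, and there exists $U\subseteq X$ with $|U|\lesssim m$ such that $Q\setminus N(U)$ is small.
\end{thm}
\Proof The set $A_1\cup\{z_1\}$ is a root, so $X$ covers $Q$. Apply \ref{thin} with $c=t$ to each $A_i$, and take the common refinement of the $r$ partitions of $X$. It has few parts, and it suffices to treat each part $X'$ together with $Q\cap N(X')$. So we may assume that each vertex of $X$ has at most $R_i$ neighbours in $A_i$, where $R_i\ge2$ and $|A_i|R_i^t\lesssim m$.

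Let $K=\max(1,\chi_f(X))$ and $s=\lceil2tK\rceil$. Say that $y\in Q$ is {\em $i$-rich} if it is the head of an $s$-spider with knees in $X$ and feet in $A_i$.

\claim{1}{The set $Q_0$ of vertices of $Q$ that are not $i$-rich for any $i$ is small.}
Otherwise some $y\in Q_0$ has a large shadow $S$ in $(X,Q_0)$, by (Z1). Then $(X\cap N(y),S\setminus N[y])$ is a cover in $C$, with root $\{y\}$. But $\sigma(X\cap N(y))<s$ by \ref{getspider}, contrary to \ref{maximal}. This proves (1).

\medskip
We can split $Q\setminus Q_0$ into $r\chi(G)$ stable sets, each consisting of $i$-rich vertices for a single $i$. Since $r\chi(G)$ is moderate, it is enough to dominate one such set $Y$ by $\lesssim m$ vertices of $X$. Fix an $s$-spider for each member of $Y$, as in the definition of $i$-rich. Call $Y'\subseteq Y$ {\em scattered} if no knee of the spider of one member of $Y'$ is adjacent to another member.

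\claim{2}{Every scattered set $Y'$ has cardinality at most $m_1=2edK(tR_i)^t|A_i|$.}
Take a random stable set containing each vertex of $X$ with probability at least $1/K$. In expectation it contains at least $s/K$ knees of a given spider, and $t\le s/(2K)$. So it contains at least $t$ of them with probability at least $1/(2K)$. We thus obtain at least $|Y'|/(2K)$ $t$-spiders, with heads in $Y'$, whose knees all lie in one stable set. Their bodies are pairwise anticomplete.

Put each vertex of $A_i$ in a set $B$ independently with probability $1/(tR_i)$. Each body has at most $tR_i$ neighbours in $A_i$. So with probability at least $(tR_i)^{-t}/e$, its neighbours in $B$ are exactly its feet. Choose $B$ such that at least this fraction of the $t$-spiders have this property, and discard the others.

Assign to as many of the remaining spiders as possible a pair of their own feet, all these pairs being different. The pairs are the edges of a realized graph on the stable set $B$. If some spider had no pair, then its feet would form a $K_t$ in this graph, contrary to \ref{mader}. So by \ref{mader} at most $d|B|\le d|A_i|$ spiders remain. This proves (2).

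\medskip
Let $Y'\subseteq Y$ be nonempty, and let $\Delta\ge1$ be the maximum number of neighbours in $Y'$ of a vertex of $X$. The knees of each spider with head in $Y'$ are adjacent to at most $s(\Delta-1)$ other members of $Y'$. So $Y'$ has a scattered subset of cardinality at least $|Y'|/(2s\Delta)$, and (2) gives $\Delta\ge|Y'|/(2sm_1)$. By greedy domination, at most $2sm_1L\lesssim m$ vertices of $X$ dominate $Y$. This proves \ref{first}.\bbox

The second step is to trade a dominating set for a subset of $P_i$. We do this first with a polynomial loss. The sets $K(F)$ in the proof are containers in the style of Kleitman and Winston~\cite{kleitman}.

\begin{thm}\label{local}
Let $1\le i\le r$, and let $U$ cover $Q\subseteq C$. Let $m\ge\max(|U|,L)$ be an integer. Then there exists $A\subseteq P_i$ with $|A|\le m^{2t+24}$ such that $Q\setminus N(A)$ is small.
\end{thm}
\Proof We may assume that $Q\ne\emptyset$. Note that $m$ exceeds every small number.

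\claim{1}{There is a small number $\kappa$ such that every $K\subseteq Q$ has a subset $B$ with $|B|\le m^{t+1}$ and $h(K\setminus N(B))\le\kappa$.}
Take a maximal family of $t$-spiders with pairwise anticomplete bodies in $K$, each with a stable set of feet in $U$. Let $B$ be the union of their bodies. Fewer than $\binom t2$ of them have any given set of feet, since otherwise $K_t$ would be realized. So $|B|\le(t+1)t^2m^t\le m^{t+1}$. Since $B\subseteq N(B)$, maximality and (Z3) imply that $K\setminus N(B)$ is small. This proves (1).

\medskip
Call $R\subseteq Q$ {\em exact} if some subset of $P_i$ contains exactly one neighbour of each vertex of $R$. By (Z1), exact sets are small; let $q\ge1$ be a small integer bounding $h$ on all of them. Let $b=1$ if $h=\chi$, and $b=\lceil8L\rceil$ if $h=\chi_f$. Put $a=2qb$, so $a\le m^2$. In both cases:
\begin{itemize}
\item for every exact $R$ there are stable subsets $I_1\LL I_a$ of $R$ such that each vertex of $R$ is in at least $b$ of them (by \ref{multi}, if $h=\chi_f$); and
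\item if each vertex of $X$ is in at least $b$ of $X_1\LL X_a$, then $h(X)\le\sum_jh(X_j)/b$.
\end{itemize}
A {\em certificate} is a pair $(S,E)$ with $S\subseteq V(G)$, $|S|\le m^{2t+21}$ and $E\subseteq Q$, such that whether a vertex of $Q$ is in $E$ depends only on its trace on $S$, and
$$h\big(Q\setminus(E\cup N(S\cap P_i))\big)\le2q\kappa.$$

\claim{2}{For every probability measure $w$ supported on $Q$, there is a certificate $(S,E)$ with $w(E)\le1/m$.}
Let $\delta=m^{-t-5}$, $s=m^{t+10}$ and $\theta=1/(2s^2)$. By adding vertices one at a time, we find $A_0\subseteq P_i$ with $|A_0|\le1/\theta$ such that $w(N(u)\setminus N(A_0))\le\theta$ for all $u\in P_i$. For $F\subseteq Q$ define
$$K(F)=\{v\in Q\setminus N(F):w(N(v)\setminus N(F))\le\delta\}.$$
By the same procedure, every stable $I\subseteq Q$ has a subset $F$ with $|F|\le1/\delta$ and $I\subseteq K(F)$. Consider lists $\mathbf F=(F_1\LL F_a)$ of subsets of $Q$, each of cardinality at most $1/\delta$. There are at most $(n+1)^{a/\delta}\le\exp(m^{t+8})$ such lists. Let $E(\mathbf F)$ be the set of vertices of $Q\setminus N(A_0)$ that lie in fewer than $b$ of $K(F_1)\LL K(F_a)$.

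For each $v\in Q$ choose a neighbour $p(v)\in P_i$. Take independent samples $v_1\LL v_s$ from $w$, and let $R$ be the set of those not in $N(A_0)$. With probability more than $1-s^2\theta=1/2$, there are no $\lambda\ne\mu$ with $v_\mu\in N(p(v_\lambda))\setminus N(A_0)$. In that event $R$ is exact, and so by the first bullet there is a list $\mathbf F$ such that $E(\mathbf F)$ contains no sample. On the other hand, the probability that some $E(\mathbf F)$ of measure more than $1/(2m)$ contains no sample is at most
$$\exp\big(m^{t+8}-s/(2m)\big)<1/2.$$
Hence we can fix a list $\mathbf F$ with $w(E(\mathbf F))\le1/(2m)$.

A further $2m/\delta$ samples from $w$ meet, with positive probability, every symmetric difference $N(u)\triangle N(v)$ of measure more than $\delta$. Let $S_0$ be the union of such a set of samples with $F_1\LL F_a$. Let $K_j$ be the set of vertices of $Q$ that have the same trace on $S_0$ as some member of $K(F_j)$. Then $K_j\cap N(F_j)=\emptyset$, and each $v\in K_j$ satisfies
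$$w(N(v)\cap K_j)\le w(N(v)\setminus N(F_j))\le2\delta.$$
Choose $B_j\subseteq K_j$ as in (1). Let $E$ consist of the vertices of $Q\setminus N(A_0)$ that lie in fewer than $b$ of $K_1\LL K_a$, together with the vertices of all the sets $K_j\cap N(B_j)$. Then
$$w(E)\le\frac1{2m}+2\delta am^{t+1}\le\frac1m.$$
Membership of $E$ is determined by the trace on $S=S_0\cup A_0\cup B_1\cup\cdots\cup B_a$, and $|S|\le m^{2t+21}$. Every vertex of $Q\setminus(E\cup N(A_0))$ lies in at least $b$ of the sets $K_j\setminus N(B_j)$. So by the second bullet, $h(Q\setminus(E\cup N(A_0)))\le a\kappa/b=2q\kappa$. This proves (2).

\medskip
By (2) and the minimax theorem, there is a random certificate $(S,E)$ such that each $v\in Q$ is in $E$ with probability at most $1/m$. Take $m^3$ independent copies. By Chernoff's inequality, since $ne^{-m^2/3}<1$, we can fix them so that each vertex is in $E$ for at most $2m^2$ of them. Let $S^*$ be the union of their sets $S$. Then $|S^*|\le m^{2t+24}$, and by \ref{traces} there are at most $m^c$ traces on $S^*$, where $c=(2t+25)D$.

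Now choose $c+1$ of these $m^3$ certificates independently and uniformly. Vertices of $Q$ with the same trace on $S^*$ lie in the same sets $E$, and $m^c(2/m)^{c+1}<1$. So for some choice, no vertex lies in all $c+1$ of the sets $E$. It follows that $h(Q\setminus N(S^*\cap P_i))\le2(c+1)q\kappa$, and we may take $A=S^*\cap P_i$. This proves \ref{local}.\bbox

To remove the polynomial loss, we apply \ref{local} only to parts of $U$. The sampling argument that finds these parts is of the kind introduced by Clarkson and Shor~\cite{clarkson}.

\begin{thm}\label{second}
Let $1\le i\le r$, and let $U$ cover $Q\subseteq C$, where $\chi_f(U)$ is small. Then there exists $A\subseteq P_i$ with $|A|\lesssim|U|$ such that $Q\setminus N(A)$ is small.
\end{thm}
\Proof Let $c=2t+24$. By \ref{thin}, it suffices to find such a set with $|A|\lesssim|U|R^c$, assuming that every vertex of $Q$ has at most $R$ neighbours in $U$, where $R\ge2$. Let $K\ge\chi_f(U)$ be a small positive integer, and take stable subsets $I_1\LL I_{2Kb}$ of $U$ as in \ref{multi}. Let $F$ be the graph on $U$ in which two vertices are adjacent if they lie in a common $I_j$ and have a common neighbour in $Q$.

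\claim{1}{For all $U'\subseteq U$, the graph $F[U']$ has at most $2Kb\cdot ed\chi(G)R|U'|$ edges.}
Fix $j$, and put each vertex of $U'\cap I_j$ in a set $B$ independently with probability $1/R$. Each edge of $F[U'\cap I_j]$ is the trace on $B$ of some vertex of $Q$ with probability at least $R^{-2}(1-1/R)^{R-2}\ge1/(eR^2)$. By \ref{mader}, the vertices of one stable set have at most $d|B|$ distinct traces of cardinality two on $B$. So there are at most $d\chi(G)|B|$ such traces altogether. Taking expectations, we see that $F[U'\cap I_j]$ has at most $ed\chi(G)R|U'|$ edges. Summing over $j$ proves (1).

\medskip
By (1), there is an integer $m$ with $L\le m\lesssim R$, and an ordering of $U$ in which each vertex has fewer than $m$ earlier neighbours in $F$. Let $B_u$ consist of $u$ and its earlier neighbours in $F$. By \ref{local}, for each $u\in U$ there exists $A_u\subseteq P_i$ with $|A_u|\le m^c$ such that $(Q\cap N(B_u))\setminus N(A_u)$ is small. Let $A$ be the union of the sets $A_u$; then $|A|\lesssim|U|R^c$.

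Suppose that $Q'=Q\setminus N(A)$ is large. By (Z1), some $y\in Q'$ has a large shadow in $(U,Q')$. Select the last vertex $u$ of $U\cap N(y)$, discard the members of $B_u$, and repeat until nothing is left of $U\cap N(y)$. The selected vertices are pairwise nonadjacent in $F$, and are all adjacent to $y$. So no two lie in a common $I_j$, and therefore there are at most $2K$ of them. Thus the shadow of $y$ lies in the union of at most $2K$ of the small sets $Q'\cap N(B_u)$, a contradiction. This proves \ref{second}.\bbox

We can now prove the main claim of Section 2.

\begin{thm}\label{halve}
For all $X\subseteq C$ and $1\le i\le r$, there exists $A\subseteq P_i$ with $|A|\le\sigma(X)/2$ such that $(C\cap N[X])\setminus N(A)$ is small.
\end{thm}
\Proof Let $m=\sigma(X)$. For each $j$ let $A_j\subseteq P_j$ dominate $X$, with $|A_j|\le m$, and put
$$Q=(C\cap N(X))\setminus N(A_1\cup\cdots\cup A_r).$$
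If $h=\chi_f$, partition $X$ into at most $\chi(G)$ stable classes. If $h=\chi$, then $\chi_f(G)$ is small, and we take $X$ as a single class. In either case $\chi_f(X')$ is small for each class $X'$.

By \ref{first} followed by \ref{second}, for each class $X'$ there is a set of $\lesssim m$ vertices of $P_i$ that dominates all but a small subset of $Q\cap N(X')$. Since $A_j$ is stable, \ref{second} gives such a set for each $C\cap N(A_j)$ as well. Let $B\subseteq P_i$ be the union of all these sets; so $|B|\le Mm$ for some moderate $M\ge1$. The set $Q\setminus N(B)$ is small: this is immediate if $h=\chi$, and follows from \ref{isolate} if $h=\chi_f$. Since $X\subseteq N(A_1)$, we deduce that $(C\cap N[X])\setminus N(B)$ is small.

Let $R=2ML$, and let $Q'$ be the set of vertices of $C$ with between $1$ and $R$ neighbours in $B$. If $Q'$ were large, then by (Z1) some $y\in Q'$ would have a large shadow in $(B,Q')$. But this shadow is covered by $B\cap N(y)$, which has at most $R$ vertices, contrary to \ref{isolate}. So $Q'$ is small.

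Finally, by averaging and greedy domination, the vertices with more than $R$ neighbours in $B$ are dominated by a set $A\subseteq B$ with $|A|\le L|B|/R\le m/2$. This proves \ref{halve}.\bbox

It remains to build the chain. Umbras allow us to choose the exceptional sets in \ref{halve} consistently.

\bigskip
\noindent{\bf Proof of \ref{main}.}\ \ Let $\kappa$ be a small number such that for all $X$ and $i$, the set $A$ in \ref{halve} can be chosen with $h((C\cap N[X])\setminus N(A))\le\kappa$. Let $D_i(y)$ be the umbra of $y$ in $(P_i,C)$. For $X\subseteq C$, define
$$X^*=\{y\in C:h(D_i(y)\cap N[X])>\kappa\text{ for all }i\}.$$
If $X\subseteq Y$ then $X^*\subseteq Y^*$.

\claim{1}{For every $X\subseteq C$, we have $\sigma(X^*)\le\sigma(X)/2$, and $(C\cap N[X])\setminus X^*$ is small.}
Fix $i$, and take $A$ as above. If $y\in X^*$, then some $v\in D_i(y)\cap N[X]$ has a neighbour in $A$. This neighbour is adjacent to $y$, by the definition of an umbra. So $A$ dominates $X^*$, which gives the first statement. For each $i$, the set of $y\in C\cap N[X]$ with $h(D_i(y)\cap N[X])\le\kappa$ is small, because $(P_i,C)$ is nested. This proves (1).

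\medskip
Put $X_0=C$ and $X_{j+1}=X_j^*$. Since $X_1\subseteq X_0$, induction gives $X_{j+1}\subseteq X_j$ for all $j$. Let $J=\lfloor L\rfloor+1$. By (1), $\sigma(X_J)\le n2^{-J}<1$, and so $X_J=\emptyset$. Also by (1), there is a small number $\kappa'$ such that each set $S_j=(C\cap N[X_j])\setminus X_{j+1}$ satisfies $h(S_j)\le\kappa'$.

\claim{2}{If $0\le a\le b\le J$ and $b-a<2^s$, where $s\ge0$ is an integer, then $h(X_a\setminus X_b)\le s\kappa'$.}
We use induction on $s$, separately in each graph of the sequence. We may assume that $a<b$. Let $j=\lfloor(a+b)/2\rfloor$. Then $X_a\setminus X_b$ is contained in the union of $S_j$ and the two sets $X_a\setminus N[X_j]$ and $X_{j+1}\setminus X_b$. These two sets are anticomplete, and by induction $h$ is at most $(s-1)\kappa'$ on each of them. This proves (2).

\medskip
From (2), $h(C)\le(\log J+1)\kappa'$, which is small. But $C$ is large, a contradiction. This proves \ref{main}.\bbox

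\section{The exponent}

Together, \ref{lower} and \ref{main} show that for fixed $k\ge2$ and $t\ge5$, the right bound for the chromatic number in $\GG(k,t)$ is a power of $\log\log|G|$. We have not determined which power, and the proof as written gives no explicit value. The natural guess is that the graphs of Krawczyk and Walczak are extremal:

\begin{thm}\label{conj}
{\bf Conjecture: }For all $k\ge1$ and $t\ge3$ there exists $c$ such that $\chi(G)\le c(\log\log|G|)^{k-1}$ for every $G\in\GG(k,t)$ with $|G|\ge16$.
\end{thm}

Our argument may lose a power of $\log\log|G|$ each time a tower is extended, and the bound on the height of a tower is a Ramsey number depending on $t$. So even for triangle-free graphs, it does not give an exponent independent of $t$. That would be a first step towards \ref{conj}.

\end{document}
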